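\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{alternative}{Alternative for the powers of a curve}
\newtheorem*{counting}{Count of terms in every degree}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title[Iterated Lie brackets of the powers of a curve]{The powers of a non-simple closed curve generate a free Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-power closed curve on an oriented hyperbolic surface is either simple, or its non-zero powers freely generate a free Lie subalgebra of the Goldman Lie algebra. We also bound the number of terms of every iterated bracket of these powers, from above and from below, by constant multiples of the same power of the self-intersection number.
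\end{abstract}
\maketitle

\section{Introduction}

The Goldman bracket \cite{Go} of two directed closed curves on an oriented surface is obtained by joining the curves at each of their crossings and adding the resulting free homotopy classes with signs. The powers of a simple curve can be drawn disjointly, so they commute. Chas and Kabiraj \cite{CK} proved a converse: a non-power class $x$ is simple as soon as $[x,x^n]=0$ for one exponent $n\ge 2$, or for $n=-1$.

Commuting is only the first of infinitely many relations that elements of a Lie algebra can satisfy. One can ask whether a non-simple curve may have $[x,[x,x^{-1}]]=0$, or $[[x,x^2],[x^3,x^4]]=0$. We prove that no relation of any kind is possible.

\begin{alternative}
For a non-power class $x$, exactly one of the following holds in the Goldman Lie algebra over $\Z$, or over a field of characteristic zero:
\begin{enumerate}
\item $x$ is simple, and its powers commute;
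\item $x$ is not simple, and the classes $x^n$, $n\in\Z\setminus\{0\}$, freely generate a free Lie subalgebra.
\end{enumerate}
\end{alternative}

Thus the brackets $[x,x^n]$ and $[x,x^{-1}]$ in the characterization of \cite{CK} can be replaced by any non-zero Lie polynomial without linear part in the non-zero powers of $x$. Theorem~\ref{thm:free} gives the exact statement over an arbitrary ring.

The alternative has a quantitative form. Let $L$ be a Lie polynomial of degree $d$ with integer coefficients in variables $t_n$, $n\in\Z\setminus\{0\}$, and let $L(x)$ be its value at $t_n=x^n$. Expand $L$ by the rule $[a,b]=ab-ba$, write $c_L(n_1,\dots,n_k)$ for the coefficient of the word $t_{n_1}\cdots t_{n_k}$, and consider the positive integer
\[
w(L)=\sum_{n_1,\dots,n_d}|c_L(n_1,\dots,n_d)|\prod_{i=1}^{d-1}|n_in_{i+1}|.
\]
We write $\|\cdot\|$ for the number of terms counted with multiplicity, that is, the sum of the absolute values of the coefficients.

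\begin{counting}
Suppose that $L$ has degree $d\ge2$ and no linear part. There is a constant $C_L$, depending only on $L$, such that every non-power class $x$ with self-intersection number $s$ satisfies
\[
w(L)\binom{s+d-2}{d-1}\ \le\ \|L(x)\|\ \le\ C_L\,s^{d-1}.
\]
For $d=2$ the first inequality is an equality.
\end{counting}

\begin{remark}
The binomial coefficient is at least $s^{d-1}/(d-1)!$, so the order of growth in $s$ is determined for every $L$, uniformly over all surfaces. For instance, $[x,[x,x^{-1}]]$ has between $2s(s+1)$ and $8s^2$ terms. We do not determine the best constants when $d\ge3$.
\end{remark}

The proof takes place in covering spaces. The quotient of the fundamental group by the normal closure of $x$ can be ordered, and this assigns a level to each lift of the geodesic $x$ to the hyperbolic plane. A sequence of $d$ lifts of increasing levels, each crossing the next, determines a cover in which $x$ has exactly $d$ closed lifts. We construct $\binom{s+d-2}{d-1}$ such covers in which consecutive closed lifts meet once and the others are disjoint.

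A Lie monomial can assemble these $d$ curves only by repeatedly joining two adjacent blocks. For this reason the terms of $L(x)$ that wind $n_i$ times around the $i$-th curve record the coefficient $c_L(n_1,\dots,n_d)$. A rigidity property of the covers shows that no other terms interfere, and that different covers detect different terms.

\subsection{History of the method}

The tools come from the theory of one-relator groups. The use of an order to find a highest and a lowest strand of a relator goes back to Duncan and Howie \cite{DH}. It underlies the proofs of Wise's $W$-cycles conjecture by Louder and Wilton \cite{LW} and by Helfer and Wise \cite{HW}. The walls of Section~\ref{sec:lifts} are a version of this idea for surfaces, and Lemma~\ref{lem:independent} is a form of Lyndon's identity theorem \cite{Ly}, extended to surface groups by Howie \cite{Ho2}. The reduction of closed surfaces to surfaces with boundary, and part (1) of Lemma~\ref{lem:walls}, are taken from Hempel \cite{He} and Howie \cite{Ho2}. The bracket of homology classes in Section~\ref{sec:terms} is a truncation of one introduced by Goldman \cite{Go}, and reading a word off a Lie monomial along a path is a case of the configuration pairing of Sinha and Walter \cite{SW}.

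\subsection{Relation between brackets of powers and the self-intersection of curves}

Goldman \cite{Go} showed that a class commuting with a simple class can be made disjoint from it, and Chas \cite{Ch2} showed that a bracket with a simple class has no cancellation.

On surfaces with boundary, Chas and Krongold \cite{CKr} proved that $[x^p,x^q]$ has $2pqs$ terms when $p$ and $q$ are distinct and positive and one of them is at least $3$. Chas and Gadgil \cite{CG} recovered intersection and self-intersection numbers from brackets with sufficiently large powers, also on closed surfaces and orbifolds. The criterion $[x,x^{-1}]=0$ for simplicity was conjectured in \cite{Ch1} and proved by Alonso, Paternain, Peraza and Reisenberger \cite{APPR}, and by a different method in \cite{CK}. More recently, Wakuda \cite{Wa} gave criteria in terms of the bracket for two loops to have disjoint representatives.

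All of these results concern a single bracket. In that case, $d=2$, our count reads $\|[x^p,x^q]\|=2|pq|s$ for distinct non-zero $p$ and $q$. This contains the formula for $[x,x^n]$ conjectured in \cite{CK}.

\section{Goldman Lie algebra and Lie polynomials}

Throughout, $\Sigma$ is a connected oriented surface of finite type and negative Euler characteristic. The statements above are topological, so we remove the boundary and choose a complete hyperbolic metric without cusps. Then $\Sigma=\H/\Gamma$, where $\H$ is the hyperbolic plane and every non-trivial element of $\Gamma$ is hyperbolic.

Let $\K$ be a non-zero commutative ring with unit, and let $\pi$ be the set of free homotopy classes of directed closed curves. We use the same letter for a curve and its class. For curves $y$ and $z$ meeting in transverse double points, put
\[
[y,z]=\sum_{P\in y\cap z}\epsilon_P\; y*_Pz ,
\]
where $\epsilon_P$ is the sign of the crossing and $y*_Pz$ is the product of the two loops based at $P$. This makes the free module $\K\pi$ a Lie algebra \cite{Go}.

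A class $x$ is a \emph{non-power} if it is neither trivial nor a proper power. Its \emph{self-intersection number} $SL(x)$ is the least number of double points of a generic representative, and $x$ is \emph{simple} if $SL(x)=0$. Geodesics realize this minimum \cite{FHS}: $SL(x)$ is the number of $\Gamma$-orbits of unordered pairs of crossing lifts of the geodesic $x$ to $\H$.

A \emph{Lie polynomial} is an element of the free Lie algebra over $\K$ on the variables $t_n$, $n\neq0$, and a \emph{Lie monomial} is an iterated bracket of variables. The free Lie algebra embeds in the free associative algebra \cite[Chapter 0]{Re}. Hence a Lie polynomial $L$ of degree $d$ has $c_L(n_1,\dots,n_d)\ne0$ for some $n_1,\dots,n_d$.

\section{Lifts of a closed geodesic}\label{sec:lifts}

From here to the end of Section~\ref{sub:coefficients}, $x$ is a non-power closed geodesic with $s=SL(x)\ge1$. Let $N$ be the normal subgroup of $\Gamma$ generated by its conjugacy class, and let $G=\Gamma/N$. For a subgroup $J$ of $\Gamma$ we write $\Sigma_J=\H/J$.

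We use three classical results. In the first two, $r$ is a cyclically reduced word in a free group, and $Q$ is the quotient by its normal closure.
\begin{itemize}
\item \emph{Freiheitssatz} \cite{Ma}. A set of generators that omits a letter occurring in $r$ freely generates a free subgroup of $Q$.
\item \emph{Weinbaum's theorem} \cite{We}. No proper non-empty subword of $r$ is trivial in $Q$.
\item \emph{Orderability.} The group $G$ has a total order invariant under left multiplication. Indeed, as $x$ is a non-power, every non-trivial finitely generated subgroup of $G$ maps onto $\Z$ (see \cite{Br,Ho1} if $\Gamma$ is free, and \cite[Theorem 2.2]{He} if $\Sigma$ is closed). Groups with this property are left-orderable \cite{BH}.
\end{itemize}

\subsection{The level of a line}

By a \emph{line} we always mean a complete lift of $x$ to $\H$. Two lines \emph{cross} if they are distinct and meet. The stabilizer of a line $\ell$ in $\Gamma$ is generated by a unique element $X_\ell$ in the conjugacy class of $x$, and $X_{g\ell}=gX_\ell g^{-1}$.

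Fix a line $\ell_0$ and define the \emph{level} of $g\ell_0$ by $\lev(g\ell_0)=gN\in G$. Two lines have the same level exactly when they lie in the same $N$-orbit. So the lifts of $x$ to $\Sigma_N$, all of which are closed, are indexed by their levels. Once a left-invariant order on $G$ is chosen, we can say that one line is higher or lower than another, and $\Gamma$ preserves this relation.

\subsection{The two walls of a lift}

Let $\alpha$ be a lift of $x$ to $\Sigma_N$. A \emph{wall} of $\alpha$ is a properly embedded, piecewise smooth copy of $\R$ in $\Sigma_N$ that meets $\alpha$ exactly once, transversally. It is an \emph{upper wall} if all other lifts of $x$ that meet it are higher than $\alpha$, and a \emph{lower wall} if they are all lower.

\begin{lemma}\label{lem:walls}
There is a left-invariant order on $G$ for which the following hold.
\begin{enumerate}
\item Every lift of $x$ to $\Sigma_N$ is simple. Equivalently, lines that cross have different levels.
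\item Every lift of $x$ to $\Sigma_N$ has an upper wall and a lower wall.
\end{enumerate}
\end{lemma}

\begin{proof}
The deck group $G$ permutes the lifts transitively and preserves their order. So it is enough to find one simple lift, one lift with an upper wall and one lift with a lower wall.

We begin with an observation on a compact hyperbolic surface $F$ with non-empty geodesic boundary. A \emph{cut system} is a family of disjoint geodesic arcs, orthogonal to the boundary, that cut $F$ into a single convex polygon. It determines a free basis of $\pi_1F$ with one letter for each arc. A closed geodesic $y$ in the interior of $F$ spells a cyclically reduced word as it crosses the arcs. Let $Q$ be the quotient of $\pi_1F$ by the normal closure of $y$, and let $\widehat F$ be the corresponding regular cover. This cover is tiled by copies of the polygon, and the dual graph of the tiling is the Cayley graph of $Q$. By Weinbaum's theorem, a lift of $y$ traces a cycle in this graph with no repeated vertex. Since the word is reduced, no edge is repeated either. Therefore:
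\begin{quote}
$(*)$ \ Each lift of $y$ to $\widehat F$ is simple, and it meets each lift of an arc of the cut system at most once.
\end{quote}

Suppose first that $\Sigma$ is not closed. Take any left-invariant order on $G$, and apply $(*)$ to the convex core $F$ of $\Sigma$ and to $y=x$. This gives (1). Choose an arc of a cut system crossed by $x$, extend it through the funnels to a complete geodesic, and lift that geodesic to $\Sigma_N$. The result meets a finite, non-empty set of lifts of $x$, each of them once. It is an upper wall of the lowest one and a lower wall of the highest one.

Suppose now that $\Sigma$ is closed. Choose a non-separating simple closed geodesic $c$ whose algebraic intersection number with $x$ is zero. Intersection with $c$ defines an epimorphism $\varphi\colon\Gamma\to\Z$ that factors through $G$. Order $G$ by first comparing values of $\varphi$, and then using any left-invariant order to break ties. This order is left-invariant.

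The cover $\Sigma_{\ker\varphi}$ is a row of blocks $F_i$, $i\in\Z$, each a copy of $\Sigma$ cut along $c$. The deck transformation $\tau$ corresponding to $1\in\Z$ sends $F_i$ to $F_{i+1}$. Let $x'$ be the image of $\ell_0$, a closed geodesic, and number the blocks so that $x'$ meets exactly $F_0,\dots,F_r$. Then $x'$ lies in the interior of $F=F_0\cup\dots\cup F_r$. Put $F^-=F\cap\tau^{-1}F$ and $F^+=F\cap\tau F$; these are the two boundary circles of $F$ if $r=0$. Let $Q$ be the quotient of $\pi_1F$ by the normal closure of $x'$.

Choose disjoint orthogonal geodesic arcs in $F_r$, with all endpoints on $F_r\cap F_{r+1}$, that cut $F_r$ into an annulus. Complete them to a cut system of $F$. The letters of the added arcs generate $\pi_1F^-$. The geodesic $x'$ is not contained in $F^-$, so by convexity it is not homotopic into $F^-$. Hence it crosses one of the arcs chosen first, say $a$. By the Freiheitssatz, $\pi_1F^-$ embeds in $Q$. The same argument with $F_0$ shows that $\pi_1F^+$ embeds in $Q$. Now $\Gamma$ is the HNN extension of $\pi_1F$ that identifies these two subgroups by $\tau$. It follows that $G$ is an HNN extension of $Q$, and so $Q\to G$ is injective. This means that every component of the preimage of $F$ in $\Sigma_N$ is a copy of $\widehat F$. Thus $(*)$ applies to $y=x'$, and (1) follows.

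Attach to the ends of $a$ two disjoint proper rays in $F_{r+1}\cup F_{r+2}\cup\cdots$, obtaining a properly embedded copy of $\R$, and let $W$ be one of its lifts to $\Sigma_N$. A lift of $x$ of level $v$ covers $\tau^{\varphi(v)}x'$. If $\varphi(v)<0$, this lift misses $W$. If $\varphi(v)=0$, it can meet $W$ only above $a$. So the lifts with $\varphi(v)=0$ that meet $W$ form a finite, non-empty set, and by $(*)$ each of them meets $W$ once. Then $W$ is an upper wall of the lowest of them. Using $F_0$ and rays in $F_{-1}\cup F_{-2}\cup\cdots$, we obtain a lower wall in the same way.
\end{proof}

We fix such an order from now on.

\begin{corollary}\label{cor:upward}
For each line $\ell$, the lines that cross $\ell$ and are higher than $\ell$ form exactly $s$ orbits under $\la X_\ell\ra$.
\end{corollary}

\begin{proof}
Every pair of crossing lines has a lower member. An element of $\Gamma$ moves that member to $\ell$, and this element is unique up to $\la X_\ell\ra$.
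\end{proof}

\subsection{The homology classes of closed lifts}

The group $G$ is ordered and non-trivial, hence infinite. So for every $J\le N$ the surface $\Sigma_J$ is non-compact and $J$ is free. Elements of $J$ do not change the level of a line.

Suppose that $X_\ell\in J$. Then $\ell$ projects to a closed lift $\beta$ of $x$ in $\Sigma_J$, which maps homeomorphically onto a simple lift $\alpha$ in $\Sigma_N$. An upper wall of $\alpha$ lifts homeomorphically to a properly embedded copy of $\R$ that meets $\beta$. We call it an upper wall of $\beta$. It contains just one point above $\alpha$. Hence it crosses $\beta$ once, and every line outside the orbit $J\ell$ whose image meets it is higher than $\ell$. Lower walls of $\beta$ are defined in the same way.

\begin{lemma}\label{lem:independent}
Let $J\le N$, and let $m_1,\dots,m_k$ be lines in different $J$-orbits with $X_{m_i}\in J$ for all $i$. Then the classes of $X_{m_1},\dots,X_{m_k}$ in $H_1(\Sigma_J;\Z)$ are linearly independent.
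\end{lemma}

\begin{proof}
Given a non-trivial linear combination, choose a line of maximal level among those with non-zero coefficient. An upper wall of its image crosses that image once and misses the other curves in the combination. So the combination has non-zero intersection number with the wall.
\end{proof}

\section{Chains of lines}

A \emph{chain} of length $d$ is a sequence of lines $(\ell_1,\dots,\ell_d)$ such that $\ell_{i+1}$ crosses $\ell_i$ and is higher than $\ell_i$ for each $i<d$. We write $X_i=X_{\ell_i}$ and $H_{i,j}=\la X_i,\dots,X_j\ra$, and we call $H=H_{1,d}$ the \emph{group} of the chain. Let $\beta_i$ be the image of $\ell_i$ in $\Sigma_H$.

\subsection{The group of a chain}

The lines of a chain have different levels, so they lie in different $N$-orbits. By Lemma~\ref{lem:independent}, the curves $\beta_1,\dots,\beta_d$ form a basis of $H_1(\Sigma_H;\Z)$, which we use to identify this group with $\Z^d$. In particular $H$ has rank $d$. The same lemma shows that
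\begin{equation}\label{eq:lines}
X_\ell\in H\quad\text{if and only if}\quad \ell\in H\ell_1\cup\dots\cup H\ell_d ,
\end{equation}
where $H\ell_i$ denotes the orbit of $\ell_i$, a set of lines.

For $d\ge2$, remove from $\H$ the preimage of an upper wall of $\beta_d$. Lines lower than $\ell_d$ miss the removed set. Hence the connected set $\ell_1\cup\dots\cup\ell_{d-1}$ lies in one complementary component, which we call $R^+$. In the same way, a lower wall of $\beta_1$ gives a component $R^-$ containing $\ell_2\cup\dots\cup\ell_d$.

\begin{lemma}\label{lem:maximal}
Let $H$ be the group of a chain of length $d$.
\begin{enumerate}
\item If $H\le J\le N$ and $J$ has rank at most $d$, then $J=H$.
\item If $d\ge2$, the stabilizer of $R^+$ in $H$ is $H_{1,d-1}$, and the stabilizer of $R^-$ is $H_{2,d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $d$. For $d=1$ it holds because $X_1$ is not a proper power. Let $d\ge2$, and let $W\subset\Sigma_J$ be an upper wall of the image of $\ell_d$. This closed curve crosses $W$ once, so $W$ does not separate. Take the image of $\ell_{d-1}\cap\ell_d$ as base point. Since $W$ is contractible, van Kampen's theorem gives
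\[
J=J'*\la X_d\ra,\qquad J'=\pi_1(\Sigma_J\setminus W).
\]
The group $J'$ has rank at most $d-1$. It is the stabilizer in $J$ of the component of the preimage of $\Sigma_J\setminus W$ that contains $\ell_1\cup\dots\cup\ell_{d-1}$, so it contains $H_{1,d-1}$. By induction $J'=H_{1,d-1}$, and so $J=H$.

Taking $J=H$ in this argument gives the first half of (2). Cutting along a lower wall of $\beta_1$ instead gives $H=J''*\la X_1\ra$, where $J''$ is the stabilizer of $R^-$. This group has rank $d-1$ and contains $H_{2,d}$. By (1), applied to the chain $(\ell_2,\dots,\ell_d)$, it equals $H_{2,d}$.
\end{proof}

The \emph{support} of $u\in\Z^d$ is the set of indices $i$ with $u_i\ne0$. It is \emph{full} if it has $d$ elements. The support of an element of $H$, or of a closed curve in $\Sigma_H$, is that of its homology class. The next lemma is the rigidity property mentioned in the introduction.

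\begin{lemma}\label{lem:rigid}
Let $m_1,\dots,m_k$ be any lines. If some $A\in H\cap\la X_{m_1},\dots,X_{m_k}\ra$ has support of size at least $k$, then $X_{m_1},\dots,X_{m_k}$ all belong to $H$, and the support of $A$ has size exactly $k$.
\end{lemma}

\begin{proof}
Let $J$ be generated by $H$ and the elements $X_{m_j}$, and let $u\in\Z^d$ be the homology class of $A$. In $H_1(\Sigma_J;\Z)$, the class $\sum u_i[X_i]$ is a linear combination of the classes $[X_{m_j}]$. The lines $\ell_i$ lie in different $J$-orbits. By Lemma~\ref{lem:independent}, each orbit $J\ell_i$ with $u_i\neq0$ contains one of the lines $m_j$. There are at least $k$ such orbits, so there are exactly $k$, and together they contain all the $m_j$. Hence $[X_1],\dots,[X_d]$ span $H_1(\Sigma_J;\Z)$. Thus $J$ has rank $d$, and $J=H$ by Lemma~\ref{lem:maximal}.
\end{proof}

\subsection{Clean chains}

\begin{lemma}\label{lem:once}
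A line higher than $\ell_d$ crosses at most one line of $H\ell_d$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. After translating by an element of $H$, suppose that such a line $m$ crosses both $\ell_d$ and $h\ell_d$, with $h\in H$. These three lines are higher than $\ell_1$ and their union is connected, so they lie in $R^-$. Since also $h\ell_d\subset hR^-$, the element $h$ stabilizes $R^-$. Hence $h\in H_{2,d}$ by Lemma~\ref{lem:maximal}, and the statement for $(\ell_2,\dots,\ell_d)$ gives $h\ell_d=\ell_d$.
\end{proof}

We call a chain \emph{clean} if $\ell_j$ crosses no line of $H_{1,j-1}\ell_i$ whenever $i\le j-2$.

\begin{lemma}\label{lem:clean}
For a clean chain, $\beta_i$ and $\beta_j$ meet in exactly one point if $|i-j|=1$, and they are disjoint if $|i-j|\ge2$.
\end{lemma}

\begin{proof}
Let $i<j$. The points of $\beta_i\cap\beta_j$ correspond to the $\la X_j\ra$-orbits of lines $h\ell_i$, $h\in H$, that cross $\ell_j$. We show by induction on $d$ that each such orbit contains a line of $H_{1,j-1}\ell_i$.

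If $j<d$, then $\ell_j$ and $h\ell_i$ are lower than $\ell_d$, so both lie in $R^+$. Thus $h$ stabilizes $R^+$, so $h\in H_{1,d-1}$ and the inductive hypothesis applies.

Let $j=d$. The preimage of the upper wall divides $\ell_d$ into open segments, which are permuted transitively by $\la X_d\ra$. The segment containing $\ell_{d-1}\cap\ell_d$ lies in $R^+$. The line $h\ell_i$ misses the preimage of the wall, so after multiplying $h$ on the left by a power of $X_d$ we may assume that $h\ell_i$ crosses this segment. Then $h\ell_i\subset R^+$, and again $h\in H_{1,d-1}$. This completes the induction.

If $i\le j-2$, there is now no such orbit, because the chain is clean. If $i=j-1$, there is exactly one, by Lemma~\ref{lem:once} applied to $(\ell_1,\dots,\ell_{j-1})$.
\end{proof}

\subsection{The number of clean chains}

The idea of the next proof is that extending a chain by a high line leaves few obstacles for the later steps.

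\begin{lemma}\label{lem:count}
For each $d\ge1$ there is a family of $\binom{s+d-2}{d-1}$ clean chains of length $d$ with the following property. Let $H$ and $H'$ be the groups of two chains of the family, and let $g\in\Gamma$. If $A\in H$ and $gAg^{-1}\in H'$ both have full support, then the two chains are the same and $g\in H$.
\end{lemma}

\begin{proof}
Let $C=(\ell_1,\dots,\ell_j)$ be a clean chain, and consider the $H_{1,j}$-orbits of lines higher than $\ell_j$. Call such an orbit \emph{blocked} if it contains a line crossing one of $\ell_1,\dots,\ell_{j-1}$. Call it \emph{available} if it is not blocked and contains a line crossing $\ell_j$. Let $b(C)$ be the number of blocked orbits.

Suppose that $m$ is higher than $\ell_j$, that $h\in H_{1,j}$, and that both $m$ and $hm$ cross $\ell_j$. Then $m$ crosses $\ell_j$ and $h^{-1}\ell_j$, so $h\in\la X_j\ra$ by Lemma~\ref{lem:once}. By Corollary~\ref{cor:upward}, exactly $s$ of the orbits under consideration contain a line crossing $\ell_j$. So at least $s-b(C)$ orbits are available.

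In each available orbit choose one line crossing $\ell_j$, and list these lines as $m_0,m_1,\dots$ with $\lev(m_0)\ge\lev(m_1)\ge\cdots$. Each $C_r=(\ell_1,\dots,\ell_j,m_r)$ is a clean chain. We claim that
\begin{equation}\label{eq:blocked}
b(C_r)\le b(C)+r.
\end{equation}
In each orbit blocked for $C_r$, choose a line $m$ that crosses one of $\ell_1,\dots,\ell_j$. The orbit $H_{1,j}m$ is either blocked or available for $C$. In the second case it is the orbit of one of $m_0,\dots,m_{r-1}$, because $m$ is higher than $m_r$. The chosen lines lie in different $H_{1,j}$-orbits, since $H_{1,j}$ is contained in the group of $C_r$. This proves \eqref{eq:blocked}.

Start with the chain consisting of the single line $\ell_1=\ell_0$, which has $b=0$. Let $r_1,\dots,r_{d-1}$ be non-negative integers with sum at most $s-1$, and at the $j$-th step append the line numbered $r_j$. This is possible, since by \eqref{eq:blocked} the number of available orbits at that step is at least
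\[
s-(r_1+\dots+r_{j-1})\ge r_j+1 .
\]
There are $\binom{s+d-2}{d-1}$ such sequences, and they give different chains. These form the family.

Now let $(\ell_i)$ and $(\ell_i')$ be chains of the family, with $H,H',g,A$ as in the statement. The element $gAg^{-1}$ lies in the group generated by $X_{g\ell_1},\dots,X_{g\ell_d}$. So Lemma~\ref{lem:rigid} gives $gHg^{-1}\le H'$, and by symmetry $gHg^{-1}=H'$. By \eqref{eq:lines}, and because $g$ preserves the order of levels, $g$ carries $H\ell_i$ to $H'\ell'_i$ for each $i$. As $\ell_1=\ell_1'$, we get $g\in H'\la X_1\ra=H'$. Therefore $H=H'$ and $H\ell_i=H\ell_i'$ for each $i$.

Finally, suppose that the two chains agree up to an index $j<d$. The lines $\ell_{j+1}$ and $\ell'_{j+1}$ lie in the same $H$-orbit and both cross $\ell_j$. Since $\beta_j$ meets $\beta_{j+1}$ only once, they differ by a power of $X_j$. So they were chosen from the same available orbit, and they are equal. By induction the chains are the same.
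\end{proof}

\section{Study of the terms of an iterated bracket associated with a clean chain}\label{sec:terms}

\subsection{The coefficients recorded by a chain}\label{sub:coefficients}

Fix a clean chain of length $d$ with group $H$. By Lemma~\ref{lem:clean}, the intersection form of $\Sigma_H$ is
\begin{equation}\label{eq:form}
u\cdot v=\sum_{i=1}^{d-1}\epsilon_i\,(u_iv_{i+1}-u_{i+1}v_i),\qquad \epsilon_i=\beta_i\cdot\beta_{i+1}=\pm1 .
\end{equation}
On the free $\K$-module with basis $e^u$, $u\in\Z^d$, define a bilinear operation by
\[
\{e^u,e^v\}=
\begin{cases}
(u\cdot v)\,e^{u+v}&\text{if $u$ and $v$ have disjoint supports,}\\
0&\text{otherwise.}
\end{cases}
\]

A \emph{closed lift} of a curve $y\colon S^1\to\Sigma$ is a map $S^1\to\Sigma_H$ that projects to $y$. If $A\in\Gamma$ represents $y$, the closed lifts correspond to the cosets $Hg$ with $gAg^{-1}\in H$. For $k\ge1$ put
\[
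T_k(y)=\sum_{\tilde y}e^{[\tilde y]},
\]
where $\tilde y$ runs over the closed lifts whose support has size exactly $k$, and $[\tilde y]\in\Z^d$ is the homology class. This depends only on the free homotopy class of $y$. The sum is empty if $y$ is trivial. Otherwise it is finite, because the closed lifts of a geodesic lie in the convex core of $\Sigma_H$, which is compact. We extend $T_k$ linearly to $\K\pi$.

Say that a class has \emph{type $k$} if it is represented by an element of $\la X_{m_1},\dots,X_{m_k}\ra$ for some lines $m_1,\dots,m_k$. Every representative in $\Gamma$ then has this property, for suitable lines. So a loop product of classes of types $k$ and $l$ has type $k+l$. In particular, if $M$ is a Lie monomial of degree $k$, then $M(x)$ is a combination of classes of type $k$.

\begin{lemma}\label{lem:transfer}
Let $y$ have type $k$ and let $z$ have type $l$.
\begin{enumerate}
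\item $T_j(y)=0$ for $j>k$.
\item $T_1(x^n)=\sum_{i=1}^d e^{n\beta_i}$ for $n\neq0$.
\item $T_{k+l}([y,z])=\{T_k(y),T_l(z)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:rigid}. By the same lemma, if $X_\ell^n\in H$ has non-empty support, then $X_\ell\in H$. So the lifts counted in $T_1(x^n)$ are the $n$-th powers of the closed lifts of $x$, and by \eqref{eq:lines} these closed lifts are $\beta_1,\dots,\beta_d$. This gives (2).

For (3), take representatives meeting in transverse double points. Let $\widetilde P\in\Sigma_H$ lie above a point $P\in y\cap z$. A point of $\H$ above $\widetilde P$ identifies $\pi_1(\Sigma,P)$ with $\Gamma$ and $\pi_1(\Sigma_H,\widetilde P)$ with $H$. Let $A,B\in\Gamma$ correspond to the loops $y,z$ based at $P$. Then $T_{k+l}([y,z])$ is the sum of $\epsilon_P\,e^{[AB]}$ over those $\widetilde P$ for which $AB$ lies in $H$ and has support of size $k+l$.

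Consider such a point. The element $A$ is a word in $k$ elements $X_m$, and $B$ is a word in $l$ of them. By Lemma~\ref{lem:rigid}, all $k+l$ of these elements lie in $H$. By \eqref{eq:lines}, each is conjugate in $H$ to some $X_i$. Hence $A$ and $B$ lie in $H$, and their supports have sizes at most $k$ and $l$. As the support of $AB$ has size $k+l$, the two supports are disjoint and have sizes exactly $k$ and $l$. Conversely, these conditions on $A$ and $B$ imply that $\widetilde P$ occurs in the sum.

So the sum runs over the crossings of a closed lift $\tilde y$ with a closed lift $\tilde z$, where the supports are disjoint and have sizes $k$ and $l$. For each such pair the signs add up to $[\tilde y]\cdot[\tilde z]$. This is (3).
\end{proof}

\begin{lemma}\label{lem:coefficient}
Let $L$ be a Lie polynomial of degree at most $d$, and let $n_1,\dots,n_d$ be non-zero integers. The coefficient of $e^{(n_1,\dots,n_d)}$ in $T_d(L(x))$ is
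\[
c_L(n_1,\dots,n_d)\prod_{i=1}^{d-1}\epsilon_i\,n_in_{i+1}.
\]
\end{lemma}

\begin{proof}
We claim that, for a Lie monomial $M$ of degree $k\le d$,
\begin{equation}\label{eq:monomial}
T_k(M(x))=\sum_{a=1}^{d-k+1}\ \sum_u\ c_M(u_a,\dots,u_{a+k-1})\Bigl(\prod_{i=a}^{a+k-2}\epsilon_i\,u_iu_{i+1}\Bigr)e^u,
\end{equation}
where $u$ runs over the vectors whose support is the interval $\{a,\dots,a+k-1\}$.

For $k=1$ this is Lemma~\ref{lem:transfer}(2). Let $M=[M',M'']$, assume the claim for $M'$ and $M''$, and apply Lemma~\ref{lem:transfer}(3). Consider a term $e^u$ coming from $M'$ and a term $e^v$ coming from $M''$, supported on disjoint intervals. By \eqref{eq:form} there are three cases:
\begin{itemize}
\item if the interval of $u$ ends at $i$ and that of $v$ begins at $i+1$, then $u\cdot v=\epsilon_iu_iv_{i+1}$;
\item if the interval of $v$ ends at $i$ and that of $u$ begins at $i+1$, then $u\cdot v=-\epsilon_iv_iu_{i+1}$;
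\item otherwise $u\cdot v=0$.
\end{itemize}
In the first two cases $u\cdot v$ supplies the one missing factor of the product in \eqref{eq:monomial}. The first case contributes the coefficients of $M'M''$, and the second those of $-M''M'$. This proves the claim.

By Lemma~\ref{lem:transfer}(1), monomials of degree less than $d$ do not contribute to $T_d(L(x))$. The lemma follows from \eqref{eq:monomial} with $k=d$.
\end{proof}

\subsection{Characterization of simple curves via Lie relations}

\begin{theorem}\label{thm:free}
Let $x$ be a non-power class and let $I$ be a set of at least two non-zero integers. The classes $x^n$, $n\in I$, freely generate a free Lie subalgebra of $\K\pi$ if and only if $x$ is not simple and multiplication by each $n\in I$ is injective on $\K$.
\end{theorem}

\begin{proof}
If $x$ is simple, its powers commute. If $cn=0$ with $0\ne c\in\K$ and $n\in I$, take another $m\in I$. Computing with $n$-fold and $m$-fold traversals of two transverse copies of $x$ shows that $[x^n,x^m]$ is divisible by $nm$. So $c[t_n,t_m]$ is a non-trivial relation. Thus both conditions are necessary.

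Conversely, assume both conditions, and let $L$ be a non-zero Lie polynomial of degree $d$ in the variables $t_n$, $n\in I$. Choose $n_1,\dots,n_d\in I$ with $c_L(n_1,\dots,n_d)\ne0$. Since $SL(x)\ge1$, Lemma~\ref{lem:count} provides a clean chain of length $d$. By Lemma~\ref{lem:coefficient}, $T_d(L(x))\ne0$. Hence $L(x)\neq0$.
\end{proof}

This proves the alternative stated in the introduction. It passes to the Lie algebra of undirected curves, in which a non-trivial undirected class is identified with the sum $y+y^{-1}$ of its two directed versions \cite{Go}.

\begin{corollary}
If $x$ is a non-simple, non-power class, then the undirected classes of $x,x^2,x^3,\dots$ freely generate a free Lie algebra over $\Z$.
\end{corollary}

\begin{proof}
The elements $t_n+t_{-n}$, $n\ge1$, satisfy no Lie relation, as one sees by setting $t_{-n}=0$ for $n\geq 1$. Now apply Theorem~\ref{thm:free}.
\end{proof}

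\begin{remark}
There is no such alternative for two arbitrary curves. Let $y$ and $z$ be simple curves crossing once in a one-holed torus. They do not commute. Their iterated brackets are combinations of positive cyclic words in $y$ and $z$. These combinations are invariant under reading words backwards, because this operation is the Lie automorphism obtained by composing the elliptic involution with reversal of direction. So the dimension in degree $d$ is at most $(1+o(1))\,2^d/(2d)$. For the free Lie algebra on two generators it is $(1+o(1))\,2^d/d$.
\end{remark}

\subsection{The self-intersection number via iterated brackets}

In this subsection $\K=\Z$.

\begin{theorem}\label{thm:count}
Let $L$ be a Lie polynomial of degree $d\ge2$ without linear part. There is a constant $C_L$, depending only on $L$, such that every non-power class $x$ with $SL(x)=s$ satisfies
\[
w(L)\binom{s+d-2}{d-1}\le\|L(x)\|\le C_L\,s^{d-1}.
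\]
If $d=2$, then $\|L(x)\|=w(L)\,s$.
\end{theorem}

\begin{proof}
If $s=0$, all these quantities vanish. Assume $s\ge1$.

For each chain $C$ in the family of Lemma~\ref{lem:count}, let $T_d^C$ be the corresponding map. By that lemma, a closed curve in $\Sigma$ has at most one closed lift with full support in all the covers of the family taken together. Hence $\sum_C\|T_d^C(y)\|\le1$ for every class $y$. By the triangle inequality,
\[
\|L(x)\|\ge\sum_C\|T_d^C(L(x))\| .
\]
Each summand equals $w(L)$ by Lemma~\ref{lem:coefficient}. This proves the lower bound.

For the upper bound, consider first a monomial $M=[\cdots[[t_{n_1},t_{n_2}],t_{n_3}],\dots,t_{n_k}]$. Take $k$ parallel copies of a representative of $x$ with $s$ double points, and draw $x^{n_i}$ very close to the $i$-th copy. For $i\ne j$, the $i$-th and $j$-th curves cross $2s|n_in_j|$ times. Each term of the bracket of the first $j-1$ curves is represented by a loop that runs once over every arc of these curves. Such a loop crosses the $j$-th curve $2s|n_j|(|n_1|+\dots+|n_{j-1}|)$ times. Therefore
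\begin{equation}\label{eq:upper}
\|M(x)\|\le(2s)^{k-1}\prod_{j=2}^k|n_j|\,(|n_1|+\dots+|n_{j-1}|).
\end{equation}
By the Jacobi identity, $L$ is an integer combination of such monomials with $2\le k\le d$. This gives $C_L$.

If $d=2$, write $L=\sum_{p<q}c_{pq}[t_p,t_q]$. Then $w(L)=2\sum_{p<q}|c_{pq}\,pq|$, and \eqref{eq:upper} gives $\|L(x)\|\le w(L)\,s$, which matches the lower bound.
\end{proof}

\end{document}
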